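\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title[Positivity and $F$-split reductions]
{Anticanonical positivity does not lift from $F$-split reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Schwede and Smith predicts that a variety whose reductions
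modulo $p$ are globally $F$-regular has a big anticanonical divisor and a klt
anticanonical boundary. It is shown that neither property lifts by itself to
characteristic zero, even if it holds at every large prime and all these
reductions are $F$-split. In particular, a smooth rational variety over $\Q$ is
constructed whose anticanonical Iitaka dimension is $0$, but is maximal modulo
every large prime. It is also shown that a point can be a log canonical center
of every log canonical boundary without being a center of $F$-purity at any
large prime. The conjecture itself is not settled.
\end{abstract}
\maketitle

\section{Introduction}

Integral closure is tested by valuations, and tight closure by the Frobenius
map. Epstein \cite{Ep} carried the Northcott--Rees theory of reductions from
the first of these to the second, as part of a general program of comparing the
two. The comparison is closest for singularities: a $\Q$-Gorenstein singularity
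in characteristic zero is klt, which is a valuative condition, if and only if
its reductions modulo large primes are $F$-regular \cite{HW,Ta}. In this paper
we ask how much of this correspondence survives without the $\Q$-Gorenstein
hypothesis.

By passing to cones, the question includes one about projective varieties. A
normal projective variety $X$ is \emph{of Fano type} if it has both of the
following properties.
\begin{itemize}
\item[(B)] The divisor $-K_X$ is big.
\item[(K)] There is an effective $\Delta\sim_\Q -K_X$ such that $(X,\Delta)$ is klt.
\end{itemize}
In characteristic $p>0$, we call $X$ \emph{$F$-split} if
$\OO_X\to F_*\OO_X$ splits, and \emph{globally $F$-regular} if the section ring
of an ample line bundle is strongly $F$-regular. Schwede and Smith \cite{SS}
showed that a globally $F$-regular variety satisfies (B) and (K). They asked
whether a variety in characteristic zero with globally $F$-regular reductions
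must be of Fano type. This is known for surfaces \cite{Ok,GT} and for Mori
dream spaces \cite{GOST}. Cascini, Kawakami and Takagi \cite{CKT} treat
threefolds with nef anticanonical divisor, and further criteria are given in
\cite{AA,Kim}.

I have not been able to prove or disprove this conjecture. What is proved here
is that it cannot be divided into its two halves. The main theorem,
Theorem~\ref{thm:big}, gives a smooth rational sixfold $X$ over $\Q$ such that
\[
h^0(X,-mK_X)=1\quad\text{for all } m\geq0,
\]
while for \emph{every} prime $p>173$ the reduction $X_p$ is $F$-split and
$-K_{X_p}$ is big. It was known that a divisor can become big modulo infinitely
many primes; see the Hilbert modular surface in \cite[Section 4]{CKT}, and
\cite{BK} for the related arithmetic variation of tight closure. The point here
is that the divisor is the anticanonical one, that the reductions are
$F$-split, and that no large prime escapes. The same construction gives, in
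every prime characteristic, a family of $F$-split varieties in which (B) holds
on all closed fibers and fails on the generic fiber.

In Section~\ref{sec:cubic} we collect some facts about blow-ups of points on a
nodal cubic. In Section~\ref{sec:klt} we show that (K) does not lift, even in
the weak numerical sense that allows a small ample error. In
Section~\ref{sec:prime} we use the same threefold to construct a
four-dimensional ring whose splitting prime, at every large $p$, differs from
the ideal of the minimal log canonical center. Section~\ref{sec:big} contains
the main theorem.

Several ingredients are borrowed. The description of an anticanonical surface
by its periods goes back to Looijenga and Harbourne \cite{Lo,Ha}. Lesieutre
\cite{Le} observed that an irrational eigenvector of a Cremona transformation
can be nef on a very general blow-up of the plane and fail to be nef on
countably many special ones. The use of split projective bundles to turn
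irrational cones into statements about a single line bundle is due to Cutkosky
\cite{Cu}. To these we add two observations. A relation among the periods that
is harmless in characteristic zero recurs modulo every prime in a position
where it is not. And two copies of an effective cone can be made to meet only
along an irrational ray, so that an arbitrarily small enlargement of them
changes the Iitaka dimension.

\section{Points on a nodal cubic}\label{sec:cubic}

Let $k$ be an algebraically closed field, and let $C\subset\PP^2_k$ be the
cubic $xyz=x^3-y^3$. Its normalization is
\[
P(t)=(t:t^2:1-t^3),
\]
which sends $0$ and $\infty$ to the node and identifies $k^\times$ with the
smooth locus.

\begin{notation}
Given distinct $t_1,\dots,t_r\in k^\times$ with $t_1t_2t_3=1$, let $S$ be the
blow-up of $\PP^2$ at the points $P(t_i)$. Write $H,E_1,\dots,E_r$ for the
usual basis of $\Pic S$, and $D$ for the strict transform of $C$. Thus
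$D\cong C$, $D\sim-K_S$ and $D^2=9-r$. The \emph{period} of a class
$\gamma=dH-\sum m_iE_i$ with $\gamma\cdot D=0$ is
\[
\pi(\gamma)=\prod_i t_i^{m_i}.
\]
We call $\gamma$ a \emph{root} if moreover $\gamma^2=-2$.
\end{notation}

A line meets $C$ in three points whose parameters have product $1$, so
$P(t_1),P(t_2),P(t_3)$ are collinear. The strict transform $\ell$ of their line
is a $(-2)$-curve disjoint from $D$. Its class is the root
\[
\alpha=H-E_1-E_2-E_3 .
\]

\begin{definition}
The parameters $t_i$ are \emph{independent} if $t_1,t_2,t_4,\dots,t_r$ are
multiplicatively independent.
\end{definition}

In that case $\ker\pi=\Z\alpha$, since
$\pi(\gamma)=t_1^{m_1-m_3}t_2^{m_2-m_3}\prod_{i\geq4}t_i^{m_i}$. Our examples
over $\Q$ use the first $r=9$ or $r=11$ terms of
\begin{equation}\label{eq:t}
2,\ 3,\ \tfrac16,\ 5,\ 7,\ 11,\ 13,\ 17,\ 19,\ 23,\ 29 .
\end{equation}
These are independent. They remain distinct and nonzero modulo every $p>173$,
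where all periods become roots of unity. The constructions below therefore give
smooth schemes over the ring obtained from $\Z$ by inverting the primes up to
$173$. All statements about them refer to geometric fibers, and a subscript $p$
denotes the fiber over $\overline{\F}_p$.

\begin{lemma}\label{lem:period}
Let $\gamma\in\Pic S$ satisfy $\gamma\cdot D=0$.
\begin{enumerate}
\item $\OO_S(\gamma)|_D$ is trivial if and only if $\pi(\gamma)=1$. In
particular, an effective divisor of class $\gamma$ that does not contain $D$ is
disjoint from $D$ and has period $1$.
\item If $\gamma$ is a root, $\pi(\gamma)=1$ and $\gamma\cdot H>0$, then
$\gamma$ is effective.
\end{enumerate}
If the $t_i$ are independent, then every irreducible curve on $S$ of negative
self-intersection is $D$, $\ell$, or a $(-1)$-curve.
\end{lemma}

\begin{proof}
A divisor $\sum n_jP(s_j)$ of degree zero on $C$ is principal exactly when
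$\prod(t-s_j)^{n_j}$ takes the same value at $0$ and $\infty$, that is, when
$\prod s_j^{n_j}=1$. The line $z=0$ cuts out the roots of $t^3=1$, whose
product is $1$. This proves (1).

For (2), we have $h^0(-\gamma)=h^0(K_S-\gamma)=0$ because $H$ is nef. By
duality $h^2(\gamma-D)=h^2(\gamma)=0$. The sequence
\[
0\to\OO_S(\gamma-D)\to\OO_S(\gamma)\to\OO_D\to0
\]
then shows that $h^1(\gamma)\geq h^1(\OO_D)=1$. Since $\chi(\gamma)=0$ by
Riemann--Roch, $h^0(\gamma)\geq1$.

Finally, an irreducible curve $\Gamma\neq D$ has $K_S\cdot\Gamma\leq0$. If
$\Gamma^2<0$, adjunction shows that $\Gamma$ is a $(-1)$-curve or a
$(-2)$-curve. In the second case its class lies in $\ker\pi=\Z\alpha$, so
$\Gamma=\ell$.
\end{proof}

All of our Frobenius splittings come from the following standard criterion.

\begin{lemma}\label{lem:split}
Let $X$ be a smooth projective variety of dimension $n$ in characteristic
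$p>0$. Suppose that $\theta\in H^0(X,-K_X)$ vanishes on a divisor that has
normal crossings, with $n$ branches, at some point. Then a scalar multiple of
$\theta^{p-1}$ defines a Frobenius splitting of $X$.
\end{lemma}

\begin{proof}
By duality, $\theta^{p-1}$ defines a map $F_*\OO_X\to\OO_X$, which sends $1$ to
a constant. In formal coordinates at the given point, $\theta^{p-1}$ is a unit
times $(x_1\cdots x_n)^{p-1}$. Hence the constant is nonzero, by
\cite[Theorem 1.3.8]{BrKu}.
\end{proof}

For example, the node of $D$ shows that $S$ is $F$-split.

\section{Klt boundaries}\label{sec:klt}

In this section and the next, $r=9$. Thus $D^2=0$, $D$ is nef, and $\pi(D)$ is
defined. The first lemma will be applied in characteristic zero, and the second
modulo $p$.

\begin{lemma}\label{lem:nine0}
If the $t_i$ are independent, then $h^0(S,mD)=1$ for all $m\geq0$, and
$D-\eps\ell$ is not pseudo-effective for any rational $\eps>0$.
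\end{lemma}

\begin{proof}
Write a member of $|mD|$ as $jD+G$, where $G$ does not contain $D$. Then
$\pi(D)^{m-j}=1$ by Lemma~\ref{lem:period}, so $j=m$ and $G=0$.

Suppose $D-\eps\ell$ is pseudo-effective, with Zariski decomposition $P+N$.
Since $D$ is nef and orthogonal to $D-\eps\ell$, we have $P\cdot D=N\cdot D=0$.
The Hodge index theorem gives $P\equiv cD$, and Lemma~\ref{lem:period} gives
$N=b\ell$ with $b\geq0$. Thus $(1-c)D\equiv(b+\eps)\ell$. The left side has
square zero and the right side does not.
\end{proof}

\begin{lemma}\label{lem:ninep}
Suppose $\pi(D)$ has finite order $n$. Then there is a divisor $G\in|nD|$ that
contains $\ell$ and is disjoint from $D$. If $f$ is a rational function with
divisor $G-nD$, then $H^0(S\setminus D,\OO_S)=k[f]$.
\end{lemma}

\begin{proof}
The root $nD-\alpha$ has period $1$ and positive degree, so it is the class of
an effective divisor $jD+G'$, with $G'$ not containing $D$. Then $G'$ is
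disjoint from $D$ and $\pi(D)^{n-j}=1$, so $n$ divides $j$. As
$G'\cdot H=3(n-j)-1$ is nonnegative, $j=0$. Take $G=G'+\ell$.

Let $g$ be regular on $S\setminus D$, with a pole of order $m>0$ along $D$. Its
divisor of zeros lies in $|mD|$ and does not contain $D$, so $n$ divides $m$.
Since $h^0(\OO_D)=1$, subtracting a scalar multiple of $f^{m/n}$ lowers the
order of the pole. The last assertion follows by induction on $m$.
\end{proof}

Lemma~\ref{lem:nine0} already shows that $S$ has no klt anticanonical boundary
in characteristic zero, although it acquires one modulo $p$. But this failure
is slight: $-K_S$ is nef, so it disappears when a small ample divisor is added.
The invariant that survives such a perturbation is Nakayama's multiplicity.

\begin{definition}[Nakayama \cite{Nak}]
For a pseudo-effective divisor $L$ and a prime divisor $\Gamma$ on a smooth
projective variety, set
\[
\sigma_\Gamma(L)=\lim_{\eta\to0^+}
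\inf\{\operatorname{mult}_\Gamma\Delta \mid 0\leq\Delta\sim_\Q L+\eta A\},
\]
where $A$ is ample and $\eta$ is rational. The limit does not depend on $A$.
\end{definition}

Clearly (K) implies $\sigma_\Gamma(-K_X)<1$ for every $\Gamma$.

\begin{notation}
Let $u$ be the coordinate on $\PP^1$, and let $\rho:Z\to S\times\PP^1$ be the
blow-up of the curve $\ell\times\{0\}$. Write $E$ for the exceptional divisor,
$S_c$ for the strict transform of $S\times\{c\}$, and $D_Z$ for that of
$D\times\PP^1$. Fix an ample divisor
$A=\rho^*(A_S\boxtimes\OO(b))-E$ on $Z$, with $A_S$ ample on $S$.
\end{notation}

\begin{thm}\label{thm:klt}
Let $Z$ be the smooth rational threefold over $\Q$ obtained from
\eqref{eq:t}. For every $p>173$, the reduction $Z_p$ is $F$-split and satisfies
\textup{(K)}. In characteristic zero, $\sigma_{S_0}(-K_Z)=1$.
\end{thm}

\begin{proof}
The divisor $D_Z+S_0+S_\infty$ is anticanonical, and it has three branches at
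the point of $S_0$ lying over the node. So $Z_p$ is $F$-split by
Lemma~\ref{lem:split}, and in every characteristic $\sigma_{S_0}(-K_Z)\leq1$.

Next we work modulo $p$, with $n$ and $G$ as in Lemma~\ref{lem:ninep}. Since
$D$ is nodal and disjoint from $G$, the boundary
$\Theta_1=(1-\eta)D+(\eta/n)G$ is klt for small rational $\eta>0$. Let
$c\in(0,1)$ be the coefficient of $\ell$ in $\Theta_1$, and put
\[
\Theta_2=(1-c)[0]+\tfrac{1+c}{2}\bigl([1]+[\infty]\bigr)
\]
on $\PP^1$. The sum $\Theta$ of the pullbacks of $\Theta_1$ and $\Theta_2$ is a
klt anticanonical boundary on $S\times\PP^1$. It has multiplicity exactly $1$
along $\ell\times\{0\}$. Its strict transform $\Delta$ therefore satisfies
$K_Z+\Delta=\rho^*(K_{S\times\PP^1}+\Theta)$, which proves (K).

Now let the characteristic be zero, and fix a rational $\eps>0$. By
Lemma~\ref{lem:nine0}, the class $D+\eta A_S-\eps\ell$ is not pseudo-effective
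once $\eta$ is small. For divisible $m$, a section of $m(-K_Z+\eta A)$ is a
polynomial
\[
\sum_j s_ju^j,\qquad s_j\in H^0\bigl(S,m(D+\eta A_S)\bigr),
\]
in which $s_j$ vanishes along $\ell$ to order at least $m(1+\eta)-j$. Its
multiplicity along $S_0$ is the least $j$ with $s_j\neq0$. If $s_j\neq0$ for
some $j\leq(1-\eps)m$, then $s_j$ shows that $D+\eta A_S-\eps\ell$ is
pseudo-effective, which it is not. Hence $\sigma_{S_0}(-K_Z)\geq1-\eps$.
\end{proof}

\section{The splitting prime}\label{sec:prime}

We now turn to the local form of the correspondence.

\begin{definition}[Aberbach and Enescu \cite{AE}]
The \emph{splitting prime} of an $F$-finite, $F$-pure local ring $(R,\n)$ is
the ideal of all $c$ such that $\phi(c)\in\n$ for every $e\geq1$ and every
$R$-linear map $\phi:F^e_*R\to R$.
\end{definition}

This ideal is prime, and it is zero exactly when $R$ is strongly $F$-regular.
It is the largest center of $F$-purity, and so plays the role of the minimal
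log canonical center. Indeed, the log canonical centers of a fixed pair reduce
to centers of $F$-purity of that pair \cite{Sch}. One would thus expect a point
that is a log canonical center for \emph{every} choice of log canonical
boundary to be a center of $F$-purity of the ring. To show that this is false,
we need one more fact about $S_p$.

\begin{lemma}\label{lem:trace}
Let $p>173$. Let $f$ and $n$ be as in Lemma~\ref{lem:ninep}, and let $\psi$ be
the splitting of $S_p$ with divisor $(p-1)D$. Then $\psi(f^j)$ is a nonzero
constant for some $j$ with $1\leq j\leq p-1$.
\end{lemma}

\begin{proof}
The map $\psi$ sends $\OO_S(mD)$ into $\OO_S(\lfloor m/p\rfloor D)$. So for
$j\leq p-1$, the function $\psi(f^j)\in k[f]$ has a pole of order less than $n$
along $D$, and is constant. Suppose that these constants vanish for
$1\leq j\leq p-1$. Then for each $c\in k^\times$, the map
\[
g\longmapsto\psi\bigl((f-c)^{p-1}g\bigr)
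\]
sends $1$ to a nonzero constant and preserves the ideal $(f-c)$ on
$S\setminus D$. Hence every scheme-theoretic fiber $f^{-1}(c)$ with
$c\in k^\times$ is $F$-split.

By Lemma~\ref{lem:ninep}, $f:S\to\PP^1$ is a morphism with connected fibers.
Since $K_S\sim-D$ and $p>3$, it is a relatively minimal genus one fibration
with smooth generic fiber. Let $J:\PP^1\to\PP^1$ be the $j$-invariant of its
Jacobian. A fiber of Kodaira type $mT$ corresponds to a fiber of type $T$ of
the Jacobian \cite[Theorem 6.6]{LLR}. Since $f^{-1}(\infty)=nD$ has type
$n\mathrm{I}_1$, the function $J$ has a pole at $\infty$, and so is surjective.
There are at least $\lfloor p/12\rfloor\geq2$ supersingular values, so $J(c)$
is supersingular for some $c\in k^\times$.

On the other hand, an $F$-split scheme is reduced and weakly normal
\cite[Section 1.2]{BrKu}. By Kodaira's classification, $f^{-1}(c)$ is therefore
either smooth, in which case it is ordinary because it is $F$-split, or of type
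$\mathrm{I}_m$ with $m\geq1$, in which case $J(c)=\infty$. Both contradict the
choice of $c$.
\end{proof}

\begin{notation}
Let $Y=Z\setminus S_\infty$, which is projective over $\A^1=\Spec k[u]$, and
let
\[
R=\bigoplus_{i\geq0}H^0(Y,iA),\qquad \n=uR+R_+ .
\]
This is a normal domain of dimension $4$ with $R_0=k[u]$. After replacing $A$
by a multiple, Serre vanishing ensures that its formation commutes with
reduction modulo all $p>173$.
\end{notation}

\begin{thm}\label{thm:prime}
Let $R$ be the ring obtained from \eqref{eq:t}.
\begin{enumerate}
\item In characteristic zero, there is an effective $\Q$-divisor $\Delta$ on
$V=\Spec R_\n$ such that $(V,\Delta)$ is log canonical. The closed point is a
log canonical center of every such pair.
\item For every $p>173$, the reduction of $R_\n$ is $F$-pure, and its splitting
prime is $R_+R_\n$, which is not the maximal ideal.
\end{enumerate}
\end{thm}

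\begin{proof}
(1) Let $\mu:\widetilde V\to\Spec R$ be the contraction of the zero section
$Y$ in the total space of $\OO_Y(-A)$. The divisor $D_Z+S_0$ is anticanonical
on $Y$ and has normal crossings, so the cone over it is a log canonical
boundary.

Let $\Delta$ be any log canonical boundary. Extend it to a neighborhood of $\n$
on which $K+\Delta\sim_\Q0$, and write
\[
\mu^*(K+\Delta)=K_{\widetilde V}+(1-a)Y+\widetilde\Delta,
\]
where $a\geq0$ and $\widetilde\Delta$ is the strict transform. Over a
neighborhood $U$ of $0$ in $\A^1$, adjunction gives
\[
\Delta_Y:=\widetilde\Delta|_Y\sim_\Q-K_Y-aA .
\]
The restriction of $\Delta_Y$ to a general fiber $S_c$ is effective.
Intersecting it with the nef divisor $D$ shows that $a=0$.

By Lemma~\ref{lem:nine0}, a section of $-mK_Y$ over $U$ has the form
$\theta^mh(u)$, where $\theta$ is the section of $\OO_S(D)$ that defines $D$.
It must vanish to order $m$ along $\ell\times\{0\}$. Since $\ell$ is disjoint
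from $D$, this forces $u^m$ to divide $h$. Thus $S_0$ has coefficient at least
$1$ in $\Delta_Y$. By adjunction \cite[Theorem 5.50]{KM}, the pair
$(\widetilde V,Y+\widetilde\Delta)$ is not plt at the generic point of $S_0$,
which has codimension two. So some divisor with center $S_0$ has log
discrepancy zero. As $\mu(S_0)$ is the point $\n$, this proves (1).

(2) Let $\tau$ be the splitting of $\A^1$ that sends $u^i$ to $u^{i/p}$ if
$p\mid i$, and to $0$ otherwise. The product $\Psi=\psi\otimes\tau$ is a
splitting of $Y$ with divisor $(p-1)(D_Z+S_0)$. Any map
$F^e_*\OO_Y\to\OO_Y$ induces a map $F^e_*R\to R$ which agrees with it on $R_0$.
In particular $R$ is $F$-pure. Let $\mathcal P$ be the splitting prime of
$R_\n$, and write $q=p^e$.

We first show that $R_+\subseteq\mathcal P$. It is enough to check that every
homogeneous map $\phi:F^e_*R\to R$ preserves $R_+$. If one did not, it would
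send some $R_i$ with $i>0$ nontrivially into $R_0$, and so would give a nonzero
map $F^e_*\OO_Y(iA)\to\OO_Y$. By duality, $(1-q)K_Y-iA$ would be effective. On a
general fiber this divisor has negative intersection with the nef divisor $D$,
which is absurd.

It remains to show that $u\notin\mathcal P$. The function $f$ vanishes along
$\ell$, so $g=f/u$ has no pole along $E$. Its poles on $Y$ are thus bounded by
$nD_Z+S_0$. Take $j$ as in Lemma~\ref{lem:trace}, and take $q>jn$. Since
$\Psi^e$ has divisor $(q-1)(D_Z+S_0)$, the formula $\Phi(h)=\Psi^e(g^jh)$
defines a map $F^e_*\OO_Y\to\OO_Y$. We have
\[
\Phi(u^j)=\psi^e(f^j)\in k^\times .
\]
Hence $u\notin\mathcal P$. Since $R/R_+=k[u]$, it follows that
$\mathcal P=R_+R_\n$.
\end{proof}

\section{Bigness}\label{sec:big}

From now on $r=11$, so $D^2=-2$. Besides $\alpha$, we use the root
\[
\beta=3H-2E_4-E_5-\cdots-E_{11},
\]
for which $\alpha\cdot\beta=3$. The lattice $Q=\Z\alpha+\Z\beta$ is
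nondegenerate and orthogonal to $D$. With $\lambda=(3+\sqrt5)/2$, its two
isotropic lines in $Q\otimes\R$ are spanned by
\[
\xi=\alpha+\lambda\beta\qquad\text{and}\qquad\xi'=\alpha+\lambda^{-1}\beta .
\]
One computes that
\begin{equation}\label{eq:signs}
\xi\cdot\xi'=5,\qquad \xi\cdot H>0,\qquad \xi'\cdot H>0,\qquad
\xi\cdot\alpha>0>\xi'\cdot\alpha .
\end{equation}

For a root $\gamma$, let $s_\gamma(y)=y+(y\cdot\gamma)\gamma$ be the reflection
in $\gamma$, and put $w=s_\beta s_\alpha$. Then $w$ preserves $Q$, fixes
$Q^\perp$ pointwise, and satisfies $w\xi=\lambda^2\xi$ and
$w\xi'=\lambda^{-2}\xi'$. By \eqref{eq:signs}, there are $c,c'>0$ such that
\begin{equation}\label{eq:limits}
\lambda^{-2j}w^{j}H\to c\,\xi\quad\text{and}\quad
\lambda^{-2j}w^{-j}H\to c'\xi'\qquad\text{as } j\to\infty .
\end{equation}

Let $W$ be the Weyl group generated by $s_\alpha$ and the permutations of the
$E_i$. We need the classical fact that $e\cdot vH\geq0$ for every $v\in W$ and
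every $(-1)$-curve $e$ on $S$. Indeed, $e$ deforms to the blow-up of $r$
generic points, and there $vH$ is the pullback of a line under a birational
morphism to $\PP^2$ \cite{Nag,DO}. Two quadratic transformations and a
permutation take $\beta$ to $\alpha$, so $s_\beta$ and $w$ lie in $W$.

\begin{prop}\label{prop:xi}
If the $t_i$ are independent, then $\xi$ is nef. If instead $\pi(\beta)$ is a
root of unity, then $\xi$ is big.
\end{prop}

\begin{proof}
Suppose the $t_i$ are independent. Since $\xi^2=0$ and $\xi\cdot H>0$, the Hodge
index theorem shows that $\xi$ is nonnegative on every curve of nonnegative
self-intersection. By Lemma~\ref{lem:period}, this leaves $D$, $\ell$ and the
$(-1)$-curves. We have $\xi\cdot D=0$ and $\xi\cdot\ell>0$. For a $(-1)$-curve
$e$, we have $e\cdot w^jH\geq0$ for all $j$, so $e\cdot\xi\geq0$ by
\eqref{eq:limits}.

Now suppose $\pi(\beta)$ has finite order $N$. Since $\pi(\alpha)=1$, the period
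map is trivial on $NQ$. The automorphism $w$ has finite order on $Q/NQ$. Let
$j$ be a large multiple of that order, and consider the root
\[
\gamma=-w^j\alpha .
\]
Then $\gamma\equiv-\alpha$ modulo $NQ$, so $\pi(\gamma)=1$. Moreover
$\gamma\cdot H=-\alpha\cdot w^{-j}H$ is positive for large $j$, by
\eqref{eq:signs} and \eqref{eq:limits}. Hence $\gamma$ is effective, by
Lemma~\ref{lem:period}. But
\[
\xi\cdot\gamma=-\lambda^{-2j}\,\xi\cdot\alpha<0 .
\]
Thus for small $\eps>0$, the class $\xi-\eps\gamma$ has positive degree and
positive square $-2\eps\,\xi\cdot\gamma-2\eps^2$. It is therefore big, and so
is $\xi$.
\end{proof}

The class $\xi$ is irrational, and the part of the big cone gained in the
second case may be very thin. To detect it with a single line bundle, we use
the endomorphism $T$ of $Q$ given by
\[
T\alpha=-3\alpha-2\beta,\qquad T\beta=2\alpha+3\beta .
\]
It satisfies $T\xi=\sqrt5\,\xi$, and it is skew for the intersection form.
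Consequently
\begin{equation}\label{eq:skew}
Ty\cdot\xi=-\sqrt5\;y\cdot\xi\qquad\text{for all } y\in Q .
\end{equation}
So $T$ preserves the ray through $\xi$, but exchanges the two half-planes
bounded by the line it spans.

\begin{notation}
For $y\in Q$, let $L_y=\OO_S(y)\boxtimes\OO_S(Ty)$ on $S\times S$. Put
\[
X=\PP(\OO\oplus L_\alpha)\times_{S\times S}\PP(\OO\oplus L_\beta).
\]
This is a smooth projective rational variety of dimension $6$.
\end{notation}

\begin{thm}\label{thm:big}
Let $k$ be any algebraically closed field.
\begin{enumerate}
\item If the $t_i$ are independent, then $h^0(X,-mK_X)=1$ for all $m\geq0$.
\item If $\pi(\beta)$ is a root of unity, then $-K_X$ is big.
\item $X$ has a normal crossing anticanonical divisor, and it is $F$-split if
$k$ has positive characteristic.
\end{enumerate}
In particular, the sixfold over $\Q$ obtained from \eqref{eq:t} has
$\kappa(X,-K_X)=0$, while $X_p$ is $F$-split with $-K_{X_p}$ big for every
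$p>173$.
\end{thm}

\begin{proof}
Each of the two $\PP^1$-bundles has two disjoint distinguished sections. Their
four preimages in $X$, together with the preimages of $D\times S$ and
$S\times D$, form a normal crossing anticanonical divisor. It has six branches
at some point over the pair of nodes. This proves (3), by
Lemma~\ref{lem:split}.

Pushing forward to $S\times S$ and applying the K\"unneth formula, we get
\begin{equation}\label{eq:sum}
H^0(X,-mK_X)=\bigoplus_{\substack{y=a\alpha+b\beta\\ |a|,|b|\leq m}}
H^0(S,mD+y)\otimes H^0(S,mD+Ty).
\end{equation}

Suppose the $t_i$ are independent, and that the summand indexed by $y$ is
nonzero. By Proposition~\ref{prop:xi}, $\xi$ is nef. As $\xi\cdot D=0$, both
$y\cdot\xi$ and $Ty\cdot\xi$ are nonnegative. Then \eqref{eq:skew} gives
\[
0=y\cdot\xi=y\cdot\alpha+\lambda\,y\cdot\beta .
\]
Since $\lambda$ is irrational and $Q$ is nondegenerate, $y=0$. Finally
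$h^0(S,mD)=1$, because $D$ is irreducible and $D^2<0$. This proves (1).

Suppose next that $\pi(\beta)$ is a root of unity. By
Proposition~\ref{prop:xi}, both $\xi$ and $T\xi=\sqrt5\,\xi$ are big. So the set
of $y\in Q\otimes\R$ for which $y$ and $Ty$ are big is a nonempty open cone.
Choose linearly independent $y_1,y_2\in Q$ in this cone. After replacing them
by multiples, we may assume that $y_1-H$, $y_2-H$, $Ty_1-H$ and $Ty_2-H$ are
all effective. Let $M$ bound the absolute values of the coordinates of $y_1$
and $y_2$ in the basis $\alpha,\beta$. For $0\leq i,j\leq m/(2M)$, the class
$y=iy_1+jy_2$ occurs in \eqref{eq:sum}, and its summand has dimension at least
$h^0(S,(i+j)H)^2$. Therefore
\[
h^0(X,-mK_X)\geq\sum_{0\leq i,j\leq m/(2M)}\binom{i+j+2}{2}^2 .
\]
The right side grows like a positive multiple of $m^6$, which proves (2).

The last statement follows because the parameters \eqref{eq:t} are independent,
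and every element of $\F_p^\times$ is a root of unity.
\end{proof}

\begin{cor}\label{cor:family}
For every prime $p$, there is a smooth projective family over a curve over
$\overline{\F}_p$, with $F$-split geometric fibers, such that $-K$ is big on
every closed fiber and has Iitaka dimension $0$ on the geometric generic fiber.
Over $\C$, there is a smooth projective family over a curve such that $-K$ is
big on infinitely many fibers and has Iitaka dimension $0$ on the very general
fiber.
\end{cor}

\begin{proof}
In characteristic $p$, let $t_1,t_2,t_4,\dots,t_{11}$ be distinct monic
irreducible polynomials in $\F_p[s]$, and let $t_3=(t_1t_2)^{-1}$. Take as base
the open subset of the line on which the $t_i$ are distinct units. Over $\C$,
keep the first ten values in \eqref{eq:t} and let $t_{11}$ vary. Then
$\pi(\beta)$ is a nonzero constant times $t_{11}$, so it is a root of unity
infinitely often, while the $t_i$ are independent for all but countably many
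$t_{11}$. In both cases apply Theorem~\ref{thm:big}.
\end{proof}

Theorem~\ref{thm:big} can be restated in terms of analytic spread. Let $B$ be
the section ring of a sufficiently ample line bundle on $X$. The degree zero
part of $\omega_B^{(-m)}$ is $H^0(X,-mK_X)$. It generates a fractional ideal
whose analytic spread exceeds by one the dimension of the image of the
associated rational map. In characteristic zero, this ideal is principal for
every $m$. Modulo any $p>173$, the ring $B$ is $F$-pure and the ideal has
maximal analytic spread $7$ for all large $m$.

We close by marking the limits of these results. Taking products with
projective spaces gives examples as in Theorem~\ref{thm:klt} in every dimension
at least $3$, and as in Theorem~\ref{thm:big} in every dimension at least $6$.
Neither phenomenon occurs on a smooth surface with an effective
$\Delta\sim_\Q-K$. For if $\Delta=P+N$ is the Zariski decomposition, then $P$
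is effective, so its nefness is tested on finitely many curves. The
decomposition therefore persists modulo all large primes, and with it the
volume $P^2$ and the coefficients of $N$. Thus the dimension in
Theorem~\ref{thm:klt} is the least possible among such varieties. I do not know
whether an example as in Theorem~\ref{thm:big} exists in dimension $3$, $4$
or $5$.

Finally, neither $Z_p$ nor $X_p$ is globally $F$-regular. That property
descends along morphisms $h$ with $h_*\OO=\OO$, and each of these varieties
admits such a morphism to a surface $S_p$ whose anticanonical divisor is not
big. So they are not counterexamples to the conjecture of Schwede and Smith.
They show that a proof of it cannot lift (B) using only (B) and Frobenius
splitting, nor (K) using only (K) and Frobenius splitting.

\end{document}
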